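\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\begin{abstract}
Let $L\subset\C^n$, $n\ge3$, be a closed monotone Lagrangian submanifold whose minimal Maslov number is $n$, the largest possible value. Let $A$ be its least positive symplectic period. Suppose that $-L=L$; for even $n$ we add a congruence condition on this involution. Then
\[\Vol(L)\ge \pi\Vol(S^{n-1})\,(2A/\pi)^{n/2},\]
with equality only for the Lie spheres $(S^1\times S^{n-1})/\pm1$. In particular the Lie sphere is the unique volume minimizer, up to rotation, among its images under Hamiltonian isotopies commuting with $-1$. The same inequality holds, with no symmetry, for all embedded monotone Hamiltonian stationary Lagrangians. There is also a sharp version in complex hyperbolic space.
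\end{abstract}
\title[Volume comparison...]{Volume comparison results for symmetric Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
How much volume does the Lagrangian condition force? For surfaces with boundary, Qiu \cite{Qiu} proved an isoperimetric inequality. Goldstein \cite{Gold} used integral geometry to show that an isotropic surface spanning a region in a complex line has at least twice the area of the region. For closed Lagrangians the question goes back to Oh \cite{Oh1,Oh2}, who asked which of them minimize volume in their Hamiltonian isotopy class.

Sharp answers are rare. Kleiner and Oh \cite{Oh1} settled the case of $\R P^n\subset\C P^n$, and Iriyeh, Ono and Sakai \cite{IOS} that of the product of equators in $S^2\times S^2$. Luo, Ma and Yin \cite{LMY} recently gave a proof for the Clifford torus in $\C P^2$. In $\C^2$ the Clifford torus is known to be minimizing among Hamiltonian stationary competitors \cite{Anc} and among competitors in the three-sphere \cite{ELS}. In $\C^n$, Viterbo \cite{Vit} bounded the volume from below by a constant times the displacement energy to the power $n/2$, without finding the best constant. For $n\ge3$ most product tori are not minimizing \cite{Vit,IO}.

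We prove a sharp inequality of Viterbo's type in every dimension $n\geq3$. The extremal is
\[Q=\{e^{i\varphi}x:\ \varphi\in\R,\ x\in S^{n-1}\subset\R^n\},\qquad v_n:=\Vol(Q)=\pi\Vol(S^{n-1}).\]
We call any image of $Q$ under a unitary map, a dilation and a translation a \emph{Lie sphere}. For $n=2$ it is the Clifford torus. Lie spheres are known to be Hamiltonian stable \cite{AO}.

All Lagrangians $L$ below are closed, connected and embedded. Recall that $L$ is \emph{monotone} if its Liouville class is a positive multiple of its Maslov class. Write $A$ and $N$ for the least positive periods of these two classes. Oh \cite{Oh4} proved that $1\le N\le n$. For $Q$ we have $A=\pi/2$ and $N=n$.

Suppose $N=n$ and $-L=L$. Along a path in $L$ from $z$ to $-z$ the tangent planes form a loop. Its Maslov index $j$ is well defined modulo $n$. The path followed by its negative is closed, so $2j\equiv0$. We call $L$ \emph{symmetric} if $j\equiv0\pmod n$. For odd $n$ this follows from $-L=L$. For every $n$ it holds for $Q$, and it is preserved by Hamiltonian isotopies commuting with $-1$.

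\begin{thm}\label{main}
Let $n\ge3$ and let $L\subset\C^n$ be a symmetric monotone Lagrangian with $N=n$. Then
\begin{equation}\label{iso}
\Vol(L)\ge v_n\,(2A/\pi)^{n/2},
\end{equation}
with equality if and only if $L$ is a Lie sphere.
\end{thm}

We do not assume that $L$ is close to $Q$, Hamiltonian isotopic to $Q$, or diffeomorphic to $Q$. For critical points of volume we need neither the symmetry nor the condition on $N$.

\begin{thm}\label{stat}
Let $n\ge2$ and let $L\subset\C^n$ be monotone and Hamiltonian stationary. Then (\ref{iso}) holds, with equality if and only if $L$ is a Lie sphere.
\end{thm}

For Oh's problem these theorems give the following.

\begin{cor}\label{cor1}
Let $n\ge3$ and let $\phi$ be the time-one map of a Hamiltonian isotopy of $\C^n$. Assume that the isotopy commutes with $-1$, or that $n$ is odd and $\phi(Q)$ has a center of symmetry. Then $\Vol(\phi(Q))\ge\Vol(Q)$, with equality only if $\phi(Q)$ is a translate of a unitary image of $Q$.
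\end{cor}

\begin{cor}\label{cor2}
If a smooth Lagrangian minimizes volume in the full Hamiltonian isotopy class of $Q$, then it is a translate of a unitary image of $Q$.
\end{cor}

\noindent{\bf Remark:} The Kleiner--Oh theorem for $\R P^{n-1}$ is the case of Corollary \ref{cor1} in which the isotopy preserves the unit sphere and commutes with the whole Hopf circle. Here only the element of order two is kept, and the competitor may leave the sphere. We expect $Q$ to be minimizing among all its Hamiltonian images, but we do not prove this. Our argument uses the center of symmetry in an essential way. We also leave open whether the congruence $j\equiv 0$ can fail for even $n$.

A related result holds in $\C H^n$, with holomorphic curvature $-4$. We identify this space with $\C^n$ by the radial Darboux chart described in Section \ref{int}.

\begin{prop}\label{hyp}
Let $L$ be as in Theorem \ref{main} and put $\rho=\sqrt{2A/\pi}$. Then the complex hyperbolic volume of $L$ is at least $v_n\rho^n\sqrt{1+\rho^2}$, which is that of $\rho Q$.
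\end{prop}

The proof of Theorem \ref{main} counts intersections of $L$ with the Lagrangian planes through the origin, each point $z$ having weight $|z|^n$. The pairing of integral geometry with Floer theory comes from \cite{Oh1}, and the use of an antipodal involution to force intersections comes from Givental \cite{Giv}. The difficulty in $\C^n$ is that ordinary Floer homology vanishes and that the volume depends on how far the intersection points are from the origin. We show that Floer homology modulo the involution does not vanish. Its spectral numbers pick out $2n$ intersection points, and the way they move as the plane rotates determines the mean of $|z|^2$ at these points. Theorem \ref{stat} uses the level sets of the Lagrangian angle, an idea that we take from the proof by Lee and Yeon \cite{LY} of the Lagrangian Willmore conjecture in $\C^2$.

Section \ref{top} collects the topological facts that we need, and Section \ref{int} contains the Crofton inequality. In Section \ref{floer} we produce the intersection points. Section \ref{hs} proves Theorem \ref{stat}. The remaining proofs are completed in Section \ref{end}.

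\section{The Maslov cover and its involution}\label{top}
Put $\lambda=\frac12\sum(x_kdy_k-y_kdx_k)$ and $\Omega=dz_1\wedge\dots\wedge dz_n$. On a Lagrangian $L$ we have $\Omega=\pm e^{i\beta}\,d\!\Vol$, where $\beta:L\to\R/\pi\mathbb Z$ is the Lagrangian angle. The Maslov class is $[d\beta]/\pi$, and the mean curvature vector is $H=i\nabla\beta$.

Let $L$ be monotone, and let $\tilde L\to L$ be the infinite cyclic cover defined by the Maslov class. On $\tilde L$ the angle $\beta$ is real valued and $\lambda=dt$ for a function $t$. Both $\beta$ and $t$ are proper. The generating deck transformation adds $N\pi$ to $\beta$ and $A$ to $t$. We orient $\tilde L$ so that $\Omega=e^{i\beta}d\!\Vol$.

In the rest of this section $L$ is as in Theorem \ref{main}.

\begin{lem}\label{inv}
The origin is not in $L$. The map $-1$ lifts to a free involution $\sigma$ of $\tilde L$ that preserves $\beta$ and $t$.
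\end{lem}
\noindent{\bf Proof:} A generic Lagrangian plane through the origin is transverse to $L$. It can be translated off $L$, so it meets $L$ in an even number of points. The nonzero ones come in pairs $\pm z$, so $0\notin L$.

The map $-1$ preserves $d\beta$ and $\lambda$. Hence it lifts to $\tilde L$, and every lift changes $\beta$ and $t$ by constants. Since $j\equiv0\pmod n$, some lift $\sigma$ preserves $\beta$. Then $\sigma^2$ is a deck transformation preserving $\beta$, so it is the identity. It follows that $\sigma$ preserves $t$. Q.E.D.

\begin{lem}\label{borsuk}
Let $f:\tilde L\to\R$ be smooth and $\sigma$-invariant, with $f-t$ bounded. Let $a$ be a regular value of $f$ and put $\Sigma=f^{-1}(a)$. Then every smooth map $F:\Sigma\to S^{n-1}$ with $F\circ\sigma=-F$ has odd degree.
\end{lem}
\noindent{\bf Proof:} We use $\F$ coefficients and the following result of Damian \cite{Dam}. For a displaceable monotone Lagrangian with $N\ge3$ and any covering $\tilde L$ of it, there is a spectral sequence starting from $H_*(\tilde L)$ and converging to zero, whose $r$-th differential raises degree by $rN-1$.

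Here $N=n$, and $H_n(\tilde L)=0$ because $\tilde L$ is connected and not compact. The only differential that can be nonzero therefore goes from $H_0$ to $H_{n-1}$. So $\tilde L$ has the homology of $S^{n-1}$.

Let $X=\tilde L/\sigma$ and let $\xi\in H^1(X)$ classify the double cover. Consider the Gysin sequence
\[H^k(\tilde L)\longrightarrow H^k(X)\xrightarrow{\ \xi\ }H^{k+1}(X).\]
The first arrow vanishes for $k\le n-2$, so $\xi^{n-1}\ne0$. For $k=n-1$ the first arrow is onto, because $H^n(X)=0$. Thus $\xi^{n-1}$ generates $H^{n-1}(X)$.

The compact hypersurface $\Sigma/\sigma$ meets a generic proper path from $f=-\infty$ to $f=+\infty$ an odd number of times. Its class in $H_{n-1}(X)$ is therefore nonzero, and $\xi^{n-1}[\Sigma/\sigma]=1$. The map $\Sigma/\sigma\to\R P^{n-1}$ induced by $F$ pulls the generator of $H^1$ back to $\xi$. So it has odd degree, and so does $F$. Q.E.D.

\section{A formula from integral geometry}\label{int}
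Write a nonzero vector as $z=rp$ with $|p|=1$. Given a positive function $w(r)$, define a metric $g_w$ as follows. The splitting $\R p\oplus\R ip\oplus(\C p)^\perp$ is orthogonal, the vectors $p$ and $ip$ have lengths $1/w$ and $w$, and $g_w$ is Euclidean on $(\C p)^\perp$. For $w=1$ this is the flat metric. For $w=\sqrt{1+r^2}$ it is the metric of $\C H^n$, where $r$ is the hyperbolic sine of the distance to the origin. In both cases the K\"ahler form is $d\lambda$.

Let $\mathcal L=U(n)/O(n)$ be the space of Lagrangian planes through the origin, with its invariant probability measure. By Sard's theorem almost every $\Lambda\in\mathcal L$ is transverse to a given submanifold.

\begin{lem}\label{crofton}
Every closed Lagrangian $L\subset\C^n\setminus\{0\}$ satisfies
\[\int_{\mathcal L}\ \sum_{z\in L\cap\Lambda}|z|^nw(|z|)\,d\Lambda\ \le\ \frac{2n}{v_n}\Vol_{g_w}(L).\]
\end{lem}
\noindent{\bf Proof:} Howard's kinematic formula \cite{How} for $S^{2n-1}=U(n)/U(n-1)$ says the following. For an $n$-dimensional submanifold $P\subset S^{2n-1}$,
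\[\int_{\mathcal L}\#(P\cap\Lambda)\,d\Lambda=c\int_P\mathbb E\,|T_pP\wedge\Lambda'|\,dp.\]
Here $c$ depends only on $n$, planes are identified with unit multivectors, and $\mathbb E$ is the mean over the Lagrangian planes $\Lambda'$ of $(\C p)^\perp$.

We apply this locally to the radial projection of $L$. At a point where the projection is not an immersion we have $z\in T_zL$. No transverse plane passes through such a point, so these points can be ignored.

Let $e_1,\dots,e_n$ be a $g_w$-orthonormal basis of $T_zL$ and put $f_k=e_k-\langle e_k,p\rangle p$. The projection sends $e_k$ to $f_k/|z|$. Hence
\begin{equation}\label{kin}
\int_{\mathcal L}\sum_{z\in L\cap\Lambda}|z|^nw\,d\Lambda=c\int_Lw\,\mathbb E\,|f_1\wedge\dots\wedge f_n\wedge\Lambda'|\,d\!\Vol_{g_w}.
\end{equation}
Choose the basis so that $e_2,\dots,e_n$ are orthogonal to $ip$. Then $f_2,\dots,f_n$ are the orthogonal projections of $e_2,\dots,e_n$ to $(\C p)^\perp$, so $|f_2\wedge\dots\wedge f_n|\le1$. They span an isotropic subspace, because $L$ is Lagrangian and each $e_k-f_k$ is a real multiple of $p$.

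The group $U(n-1)$ is transitive on the Lagrangian planes of $(\C p)^\perp$. So there is a constant $c'$, depending only on $n$, such that
\[w\,\mathbb E\,|f_1\wedge\dots\wedge f_n\wedge\Lambda'|=c'\,w\,|\langle e_1,ip\rangle|\;|f_2\wedge\dots\wedge f_n|\le c'.\]
Thus the right side of (\ref{kin}) is at most $cc'\Vol_{g_w}(L)$.

To find $cc'$, take $w=1$ and $L=Q$. We can choose $e_1=ip$, and then $f_k=e_k$, so equality holds. Every $\Lambda$ has a basis $e^{i\theta_k}u_k$, where $(u_k)$ is an orthonormal basis of $\R^n$. For almost every $\Lambda$ the $\theta_k$ are distinct modulo $\pi$. Then $Q\cap\Lambda$ consists of the $2n$ points $\pm e^{i\theta_k}u_k$. Hence $cc'=2n/v_n$. Q.E.D.

\section{Intersections with planes through the center}\label{floer}
Throughout this section $L$ is as in Theorem \ref{main}.

\subsection{The Floer complex}
Let $\Lambda$ be an affine Lagrangian plane transverse to $L$. Choose a real lift $\beta_\Lambda$ of its angle and a primitive $t_\Lambda$ of $\lambda|_\Lambda$. If $0\in\Lambda$ we take $t_\Lambda=0$. Let $C(\Lambda)$ be the $\F$-vector space spanned by the points $q\in\tilde L$ lying over $L\cap\Lambda$. The \emph{action} of $q$ is $t(q)-t_\Lambda(q)$, and its \emph{degree} is the integer
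\[\deg q=\frac1\pi\big(\beta(q)-\beta_\Lambda+\alpha_1+\dots+\alpha_n\big).\]
Here $\alpha_k\in(0,\pi)$ are the angles for which $\Lambda$ is parallel to the span of the vectors $e^{i\alpha_k}e_k$, for some orthonormal basis $(e_k)$ of $T_qL$.

The generating deck transformation raises degree by $n$ and action by $A$. So there are finitely many generators in each degree, and the action differs from $(A/n)\deg$ by a bounded amount. We write $C^{\le a}$ for the span of the generators of action at most $a$.

We use the following standard properties of monotone Floer theory; see \cite{Oh3} for the construction and \cite{Ush} for the filtration. The almost complex structures are time dependent and standard outside a compact set, which keeps strips of bounded area in a bounded region. Since $N\ge3$, no discs bubble off in moduli spaces of dimension at most one.

\begin{itemize}
\item[(a)] Counting holomorphic strips, with their boundary on $L$ lifted to $\tilde L$, defines a differential on $C(\Lambda)$. It lowers degree by one, lowers action, and commutes with deck transformations.
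\item[(b)] Let $(\Lambda_s,\beta_{\Lambda_s},t_{\Lambda_s})$ be a smooth family over a compact interval. There is a constant $M$ with the following property. For any two transverse parameters $s,s'$ and any regular almost complex structures, there are degree-preserving chain maps in both directions between $C(\Lambda_s)$ and $C(\Lambda_{s'})$ that raise action by at most $M|s-s'|$. Their composites are homotopic to the identity through homotopies that raise action by at most $2M|s-s'|$.
\item[(c)] If the planes pass through the origin, the differentials, chain maps and homotopies can be chosen to commute with $\sigma$.
\end{itemize}

For (b), keep the plane fixed and move $L$ by the opposite rigid motions, cutting off their Hamiltonians outside a large ball. The maps in (b) are then the usual continuation maps.

For (c), take the Hamiltonians and almost complex structures invariant under $-1$. Transversality can be achieved in this class for all strips not contained in the fixed set; see \cite[Section 5]{KS}. Here the fixed set is $\{0\}$ and it misses $L$, so no strip lies in it. Moreover a strip $u$ is never a translate of $-u$, since their ends differ. Thus the usual perturbation argument applies.

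Translating $\Lambda$ away from $L$ and using (b), we see that $H(C(\Lambda))=0$. The subcomplex $C^{\le a}$ vanishes in high degrees and agrees with $C$ in low degrees. Hence $H(C^{\le a})$ is finite dimensional.

\subsection{Homology modulo the involution}
\begin{lem}\label{odd}
Let $\Lambda\in\mathcal L$ be transverse to $L$. Then $\dim H(C^{\le a}(\Lambda))$ is odd for almost every $a$.
\end{lem}
\noindent{\bf Proof:} Choose unitary coordinates $z=x+iy$ in which $\Lambda=\{y=0\}$. On the plane $\{y=v\}$ use the primitive $-\frac12v\cdot x$. For every $v$ the action is then the restriction of the single function
\[f=t+\tfrac12x\cdot y,\qquad df=\sum x_kdy_k .\]
This function is $\sigma$-invariant, and $f-t$ is bounded.

Let $a$ be a regular value of $f$ that is not the action of a generator of $C(\Lambda)$, and put $\Sigma=f^{-1}(a)$. Then $y\neq0$ on $\Sigma$. By Lemma \ref{borsuk} the map $y/|y|:\Sigma\to S^{n-1}$ has odd degree. Choose a regular value $e$ of this map such that $\Lambda_s=\{y=se\}$ is transverse to $L$ for almost every $s>0$. For transverse $s\geq0$ put
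\[d(s,a)=\dim H(C^{\le a}(\Lambda_s)).\]

Fix $s_0\ge0$, and let $q_1,\dots,q_m$ be the points of $\Sigma$ with $y=s_0e$. We allow $m=0$. At each $q_l$ the differential $dy$ is injective on $T\Sigma$, and $dy(T\Sigma)$ does not contain $e$. Also $\ker dy\subset\ker df=T\Sigma$. So $dy$ is invertible at $q_l$. This point therefore continues to a branch $q_l(s)$ of transverse intersections with $\Lambda_s$. The branch is transverse to $\Sigma$, so $f(q_l(s))-a$ changes sign at $s_0$.

Since $f$ is proper, there is $\delta>0$ with the following property. For $s$ near $s_0$, the only intersections with action in $[a-3\delta,a+3\delta]$ are the $q_l(s)$, and their actions lie in $(a-\delta,a+\delta)$. Thus no action lies in $[a-3\delta,a-\delta]$. By (b), $d(s,a-2\delta)$ is constant for transverse $s$ near $s_0$. The exact sequence of the pair $(C^{\le a},C^{\le a-2\delta})$ gives
\[d(s,a)\equiv d(s,a-2\delta)+\#\{l: f(q_l(s))\le a\}\pmod 2 .\]
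So the parity of $d(s,a)$ changes by $m$ as $s$ passes $s_0$.

For large $s$ we have $d(s,a)=0$. The sum of the numbers $m$ over all $s_0$ is the number of preimages of $e$, which is odd. Hence $d(0,a)$ is odd. Q.E.D.

For a transverse $\Lambda\in\mathcal L$ put $\hat C=C/(1+\sigma)C$. The generators of this complex are the orbits $\{q,\sigma q\}$, with the degree and action of $q$.

\begin{lem}\label{nonzero}
$H_k(\hat C)\ne0$ for every $k\in\mathbb Z$.
\end{lem}
\noindent{\bf Proof:} Since $\sigma$ permutes the generators freely, there is an exact sequence of complexes
\[0\longrightarrow\hat C\xrightarrow{\,1+\sigma\,}C\longrightarrow\hat C\longrightarrow0,\]
and likewise for $C^{\le a}$. As $H(C)=0$, all the groups $H_k(\hat C)$ are isomorphic.

Suppose that they vanish. Then $H(\hat C^{\le a})$ is finite dimensional, by the argument used above for $C$. Let $r$ be the rank of the connecting map in the long exact sequence for $C^{\le a}$. We get
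\[\dim H(C^{\le a})=2\dim H(\hat C^{\le a})-2r .\]
This number is even, which contradicts Lemma \ref{odd}. Q.E.D.

\subsection{Rotating the plane}
\begin{lem}\label{rot}
Let $W:[0,\infty)\to[0,\infty)$ be convex. For almost every $\Lambda\in\mathcal L$,
\[\frac1\pi\int_0^\pi\ \sum_{z\in L\cap e^{i\theta}\Lambda}W(|z|^2)\,d\theta\ \ge\ 2n\,W(2A/\pi).\]
\end{lem}
\noindent{\bf Proof:} By Fubini's theorem we may assume that $\Lambda$ is transverse to $L$, and that $\Lambda_\theta=e^{i\theta}\Lambda$ is transverse for almost every $\theta$. Give $\Lambda_\theta$ the angle $\beta_\Lambda+n\theta$.

For transverse $\theta$, let $c_k(\theta)$ be the least $a$ for which the map
\[H_k(\hat C^{\le a}(\Lambda_\theta))\longrightarrow H_k(\hat C(\Lambda_\theta))\]
is nonzero. It exists by Lemma \ref{nonzero}, and it is the action of a generator of degree $k$. By (b) and (c) it does not depend on the almost complex structure, and it extends to a Lipschitz function on $[0,\pi]$.

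The planes $\Lambda_\pi$ and $\Lambda_0$ coincide, and their angles differ by $n\pi$. So degree $k$ for $\Lambda_\pi$ is degree $k+n$ for $\Lambda_0$. Applying the deck transformation, we obtain
\begin{equation}\label{period}
c_k(\pi)=c_{k+n}(0)=c_k(0)+A .
\end{equation}

Near a transverse value of $\theta$, the generators of degree $k$ form finitely many smooth branches. Write the image of one of them in $L$ as $z(\theta)=e^{i\theta}u(\theta)$, with $u(\theta)\in\Lambda$. Since $\lambda$ vanishes on $\Lambda$, the derivative of the action along this branch is
\[\lambda(z')=\tfrac12\langle iu,\,iu+u'\rangle=\tfrac12|z|^2 .\]
The function $c_k$ is continuous and takes its values among the actions of the branches. Hence for almost every $\theta$ there is a generator of degree $k$, lying over some $z_k(\theta)\in L\cap\Lambda_\theta$, with $c_k'(\theta)=\frac12|z_k(\theta)|^2$. Now (\ref{period}) and Jensen's inequality give
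\[\frac1\pi\int_0^\pi|z_k|^2d\theta=\frac{2A}\pi,\qquad \frac1\pi\int_0^\pi W(|z_k|^2)\,d\theta\ge W(2A/\pi).\]

The degree modulo $n$ of a generator depends only on its image $z$ in $L$, and it is the same for $z$ and $-z$. So $\pm z_1,\dots,\pm z_n$ are $2n$ distinct points of $L\cap\Lambda_\theta$. Summing over them proves the lemma. Q.E.D.

\section{Hamiltonian stationary Lagrangians}\label{hs}
In this section $L$ is monotone and Hamiltonian stationary, which means that $\beta$ is harmonic. Let $\kappa$ be the volume of the unit ball in $\R^n$, so that $v_n=n\pi\kappa$.

We use Almgren's optimal isoperimetric inequality \cite{Alm}. It says that a compactly supported integral $(n-1)$-cycle $T$ in Euclidean space bounds an integral current $D$ with
\[\mathbf M(T)\ge n\kappa^{1/n}\,\mathbf M(D)^{(n-1)/n}.\]
For $T\ne0$, equality holds only if $T$ is a round sphere and $D$ is its flat disc.

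\subsection{The inequality}
For a regular value $b$ of $\beta:\tilde L\to\R$, orient the compact manifold $\Sigma_b=\beta^{-1}(b)$ as the boundary of $\{\beta\le b\}$. With $z$ denoting the position vector field, put
\[Z(b)=\frac1n\int_{\Sigma_b}\iota_z\Omega,\qquad m(b)=\int_{\Sigma_b}\frac1{|\nabla\beta|},\qquad \Phi=\int_{\Sigma_b}|\nabla\beta| .\]
The flux $\Phi$ is independent of $b$, because $\beta$ is harmonic. The generating deck transformation multiplies the orientation by $(-1)^N$, so $e^{-ib}Z(b)$ has period $N\pi$. All integrals in $b$ below are over one period.

The form $\gamma=\frac1ne^{-i\beta}\iota_z\Omega$ on $\tilde L$ satisfies $d\gamma=d\!\Vol-i\,d\beta\wedge\gamma$. By Stokes' theorem and the coarea formula,
\begin{equation}\label{polygon}
\Vol(L)=\int ie^{-ib}Z(b)\,db,\qquad (e^{-ib}Z)'=m-ie^{-ib}Z,
\end{equation}
where the second identity holds at regular values.

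Let $D_b$ be Almgren's filling of the cycle carried by $\Sigma_b$. Then $Z(b)=\int_{D_b}\Omega$. On an oriented unit $n$-plane $|\Omega|\le1$, with equality exactly for Lagrangian planes. So $|Z(b)|\le\mathbf M(D_b)$. Together with the Cauchy--Schwarz inequality this gives
\begin{equation}\label{slice}
\Phi\,m(b)\ge\Vol(\Sigma_b)^2\ge n^2\kappa^{2/n}|Z(b)|^{2-2/n}.
\end{equation}
We have $\int m\le\Vol(L)$ by the coarea formula, and $\int|Z|\ge\Vol(L)$ by (\ref{polygon}). Since $2-2/n\ge1$, integrating (\ref{slice}) and using Jensen's inequality yields
\begin{equation}\label{flux}
\Phi\Vol(L)\ge n^2\kappa^{2/n}(N\pi)^{2/n-1}\Vol(L)^{2-2/n}.
\end{equation}

Next, $\int_L\langle H,z\rangle=-n\Vol(L)$ and $\langle H,z\rangle=-2\lambda(\nabla\beta)$. The form $\lambda-\frac A{N\pi}d\beta$ is exact on $L$, so it is orthogonal to the harmonic form $d\beta$. Hence
\[\frac n2\Vol(L)=\int_L\lambda(\nabla\beta)=\frac A{N\pi}\int_L|\nabla\beta|^2=A\Phi .\]
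Substituting this in (\ref{flux}), we find
\[\Vol(L)\ge v_n\,(2A/\pi)^{n/2}\,(n/N)^{n/2-1}.\]
Since $N\le n$, this proves (\ref{iso}).

\subsection{The case of equality}
Lie spheres give equality. Conversely, assume equality in (\ref{iso}), and let $I$ be a maximal interval of regular values of $\beta$. By continuity, both inequalities in (\ref{slice}) are equalities on $I$, and $V=ie^{-ib}Z$ is real and nonnegative there.

The second identity in (\ref{polygon}) becomes $-iV'=m-V$. So $V$ is a positive constant on $I$, and $\Vol(\Sigma_b)$ is constant too. Equality in Cauchy--Schwarz now shows that $|\nabla\beta|$ is a positive constant on $\beta^{-1}(I)$.

By the strong maximum principle and unique continuation, $\beta$ has no local extrema. A critical point at a finite endpoint of $I$ would therefore lie in the closure of $\beta^{-1}(I)$, which is impossible. Thus $I=\R$.

By the equality case of Almgren's theorem, each $\Sigma_b$ maps onto a round sphere of a fixed radius $\rho$, with some center $c(b)$. Its flat disc is Lagrangian, and $\Omega$ takes the value $-ie^{ib}$ on its oriented tangent plane.

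At a point $z$ of $\Sigma_b$ put $e=(z-c(b))/\rho$ and $\nu=\nabla\beta/|\nabla\beta|$. Both vectors are Hermitian orthogonal to $T\Sigma_b$, so $\nu=\zeta e$ for a unit complex number $\zeta$. Comparing the values of $\Omega$ on $L$ and on the disc gives $e^{ib}=-i\zeta e^{ib}$, that is, $\zeta=i$.

The flow of $\nabla\beta/|\nabla\beta|^2$ carries $\Sigma_0$ to $\Sigma_b$. We have just shown that it is given by
\[z'=i\tau(z-c(b))\]
for a constant $\tau>0$. This equation preserves distances between trajectories, so antipodal points remain antipodal. Their midpoint $c(b)$ solves the same equation and is therefore constant. Thus $\Sigma_b$ is obtained by rotating $\Sigma_0$ through the angle $\tau b$ about $c$, and $L$ is a Lie sphere. This proves Theorem \ref{stat}. Q.E.D.

\section{Proof of the main theorem and its consequences}\label{end}
\noindent{\bf Proof of Theorem \ref{main}:} Apply Lemma \ref{rot} with $W(u)=u^{n/2}$ and integrate over $\mathcal L$. The measure on $\mathcal L$ is invariant under $e^{i\theta}$. So Lemma \ref{crofton} with $w=1$ gives
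\[2n\,(2A/\pi)^{n/2}\le\int_{\mathcal L}\sum_{z\in L\cap\Lambda}|z|^n\,d\Lambda\le\frac{2n}{v_n}\Vol(L).\]
This is (\ref{iso}).

Suppose that equality holds. The flow of an even, compactly supported Hamiltonian $K$ preserves the hypotheses of the theorem and the value of $A$. So the first variation of volume vanishes:
\[0=-\int_L\langle H,i\nabla K\rangle=\int_LK\,\Delta\beta .\]
The function $\Delta\beta$ is even on $L$, so we may take $K$ to be an even extension of it. Hence $\Delta\beta=0$, and $L$ is a Lie sphere by Theorem \ref{stat}. Q.E.D.

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}:} The Lagrangian $\phi(Q)$ is monotone, with $N=n$ and $A=\pi/2$. Under the first assumption it is symmetric. Under the second it becomes symmetric after a translation. Now apply Theorem \ref{main}. A Lie sphere with $A=\pi/2$ has radius one. Q.E.D.

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}:} A smooth minimizer is Hamiltonian stationary and monotone, with $A=\pi/2$. Its volume is at most $v_n$, so equality holds in Theorem \ref{stat}. Q.E.D.

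\medskip
\noindent{\bf Proof of Proposition \ref{hyp}:} Put $W(u)=u^{n/2}\sqrt{1+u}$. The function
\[h=\frac{uW'}W=\frac n2+\frac{u}{2(1+u)}\]
is increasing and at least $1$. So $u^2W''/W=h(h-1)+uh'\ge0$, and $W$ is convex. Combining Lemma \ref{rot} with Lemma \ref{crofton} for $w=\sqrt{1+r^2}$ gives
\[\Vol_{g_w}(L)\ge v_nW(\rho^2)=\Vol_{g_w}(\rho Q).\]
Q.E.D.

\end{document}
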